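\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathbf{g}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tR}{\widetilde R}
\newcommand{\talpha}{\widetilde\alpha}
\newcommand{\tbeta}{\widetilde\beta}
\newcommand{\tlambda}{\widetilde\lambda}
\DeclareMathOperator{\I}{i}

\begin{document}

\title[A short proof of no backtracking]{Thurston geodesics: a short proof
of no backtracking and of the existence of active intervals}
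\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenzhen, Modami, Rafi and Tao proved that a geodesic in the Thurston metric
projects to a reparametrized quasi-geodesic in the curve graph of every
non-annular subsurface that meets its maximally stretched lamination, and
that all but a bounded amount of the progress is made while the boundary of
the subsurface has bounded length. We give a short proof of this theorem.
It rests on a closing lemma for leaves of the lamination, and on the fact
that two leaves which run side by side continue to do so when stretched.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an oriented hyperbolic surface of finite type, and let
$\g\colon[a,b]\to\T(S)$ be a geodesic in the Thurston metric on its
Teichm\"uller space. Write $X_t=\g(t)$, and let $\lambda_\g$ be the
maximally stretched lamination. Projecting a short pants decomposition of
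$X$ to the arc and curve graph of a subsurface $R$ defines the
\emph{shadow map}
\[ \Upsilon_R\colon\T(S)\to\calC(R). \]
The shadow of a Teichm\"uller geodesic is a reparametrized quasi-geodesic,
by Masur and Minsky \cite{MM1} for $R=S$ and by Rafi \cite{Rafi} in
general. For Thurston geodesics the case $R=S$ is due to Lenzhen, Rafi and
Tao \cite{LRT}. In a subsurface that misses $\lambda_\g$, the shadow can
backtrack. The remaining non-annular subsurfaces are the subject of the
following theorem of Lenzhen, Modami, Rafi and Tao, which we reprove.

\begin{theorem}[{\cite[Theorem 1.1]{LMRT}}]\label{Thm:Main}
There are constants $\rho$ and $K$, depending only on $S$, with the
following property. Let $\g\colon[a,b]\to\T(S)$ be a Thurston geodesic and
let $R\subseteq S$ be a non-annular subsurface that intersects $\lambda_\g$
essentially. Then there is a possibly empty interval
$J_R=[c,d]\subseteq[a,b]$ such that:
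\begin{enumerate}
\item $\ell_{X_t}(\partial R)\le\rho$ for all $t\in J_R$;
\item $d_R(X_s,X_t)\le K$ whenever $s$ and $t$ lie in the same component of
  $[a,b]\smallsetminus J_R$;
\item $\Upsilon_R\circ\g$ is a reparametrized $K$--quasi-geodesic, both on
  $J_R$ and on $[a,b]$.
\end{enumerate}
\end{theorem}

One more paragraph gives the companion result \cite[Theorem 1.2]{LMRT} on
nearly filling laminations, here for non-annular subsurfaces and with a
threshold of our own.

\begin{theorem}\label{Thm:Filling}
There is a constant $B$, depending only on $S$, such that the following
holds. If every curve that does not cross $\lambda_\g$ has distance at
least $B$ from $\Upsilon_S(X_a)$ in $\calC(S)$, then $\Upsilon_R\circ\g$ is
a uniform reparametrized quasi-geodesic for every non-annular subsurface
$R$.
\end{theorem}

The proofs in \cite{LRT,LMRT}, the only earlier ones we know of, ask at each
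time $t$ whether a curve is horizontal on $X_t$, and carry this property
forward. Mere fellow traveling with $\lambda_\g$ is not preserved forward
in time. Horizontality is therefore defined there with auxiliary anchor
curves, needs a separate weak form in thin collars, and calls for theorems
on its persistence and growth.

We instead measure all fellow traveling on one later surface $Y=X_t$, so
that no property of curves has to be carried forward. A leaf segment of
length $We^{t-s}$ on $Y$ has length $W$ on $X_s$. If $W$ is a large
constant, the segment nearly closes up on $X_s$ along a simple loop of
bounded length (Proposition~\ref{Prop:Closing}), and the two strands at the
gap are still close on $Y$ (Lemma~\ref{Lem:Persist}). A curve far from the
shadow of $X_s$ must cross the loop, and this forces it through the gap.
The same two facts bound the length of $\partial R$.

Much of the outline is inherited. The estimate in Lemma~\ref{Lem:Persist},
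the construction of a first horizontal curve by closing up a leaf, and the
trapping of a neighboring curve between two strands all have models in
\cite{LRT}. Proposition~\ref{Prop:Trichotomy} is a form of the trichotomy
of \cite{LMRT}, and starts from the same thin strip in $R$. The final count
is in the spirit of the nesting argument of \cite{MM1}; see also \cite{BF}
for Outer space. However, we use no result of \cite{LRT} or \cite{LMRT}, nor
the hyperbolicity of $\calC(R)$. The only inputs are Thurston's optimal
maps and the standard facts in Section~\ref{Sec:Background}.

\subsection*{Notations}
The words \emph{universal} and \emph{bounded}, and the symbol $O(1)$, refer
to constants that depend only on $S$. Hyperbolic distance is written
$d(\cdot,\cdot)$. The constants used in more than one proof are:
\begin{itemize}
\item $\eta$, from Lemma~\ref{Lem:Eta}, and $M=|\chi(S)|+4$;
\item $W$, from Proposition~\ref{Prop:Closing};
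\item $K_1$, $K_2$, $K_3$ and $\rho$, from Propositions~\ref{Prop:Step},
  \ref{Prop:Trichotomy} and~\ref{Prop:Start}.
\end{itemize}

\section{Background}\label{Sec:Background}

\subsection{Surfaces and subsurfaces}
Hyperbolic metrics on $S$ are complete and have area $2\pi|\chi(S)|$. A
\emph{curve} is an essential, non-peripheral simple closed curve, realized
as a geodesic when a metric is given. The circles at infinity of the
universal covers $\tX\cong\HH$, $X\in\T(S)$, are canonically identified,
and we give the same name to geodesics with the same endpoints. A geodesic
lies \emph{between} two disjoint geodesics if it separates them or equals
one of them. This does not depend on the metric.

If $R$ is a pair of pants, then $\calC(R)$ is bounded and both theorems are
trivial, with $J_R=\emptyset$. So from now on $R$ is neither an annulus nor
a pair of pants. We realize $R$ with geodesic boundary. Punctures are not
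part of $\partial R$, and $\ell_X(\partial R)$ is the largest length of a
component, or $0$ if $R=S$. Let $\tR\subseteq\tX$ be the closure of a
component of the preimage of the interior of $R$. It is convex, and it is
bounded by lifts of $\partial R$, which we call its \emph{sides}. Distinct
translates of $\tR$ have disjoint interiors. A curve or lamination
\emph{intersects} $R$ (essentially) if it meets the interior of $R$.

\subsection{Curve graphs and the shadow map}
The vertices of $\calC(R)$ are the essential arcs and curves of $R$, edges
record disjointness, and $d_R$ is the path metric. The distance between two
vertices is bounded in terms of their intersection number \cite{MM1,MM2}. A
curve $\gamma$ that intersects $R$ projects to the set $\pi_R(\gamma)$ of
components of $\gamma\cap R$.

By the theorem of Bers \cite[Chapter 5]{Buser}, every $X$ has a pants
decomposition of bounded length. Let $\Upsilon_R(X)$ be a vertex in its
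projection to $R$, and write $d_R(X,\cdot)$ for
$d_R(\Upsilon_R(X),\cdot)$. By (F1) below, other choices move this vertex a
bounded distance. We use three standard facts.

\begin{itemize}
\item[(F1)] Let $\gamma$ be a curve that intersects $R$, or an arc of $R$,
  of $X$--length at most $A$. Then $\pi_R(\gamma)$, and every curve
  $\alpha$ in $R$ with $\I(\alpha,\gamma)\le A$, lie at a distance from
  $\Upsilon_R(X)$ that is bounded in terms of $A$.
\item[(F2)] If $\ell_X(\partial R)\le A$, then $R$ contains a curve whose
  $X$--length is bounded in terms of $A$.
\item[(F3)] Two curves at distance $m$ in $\calC(R)$ are the ends of a
  sequence $\alpha_0,\dots,\alpha_m$ of curves in $R$ with
  $\I(\alpha_r,\alpha_{r+1})\le4$ for all $r$.
\end{itemize}

For (F1), the collar lemma \cite[Chapter 4]{Buser} bounds the number of
times $\gamma$ crosses the pants curves. The other two come from
\emph{surgery}: a regular neighborhood of an arc, together with the boundary
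components or punctures at its ends, has a boundary circle that is a curve
in $R$. For (F2), apply this to $\Upsilon_R(X)$ if it is an arc. For (F3),
apply it to each arc in a shortest path.

A path in $\calC(R)$ is a \emph{reparametrized $K$--quasi-geodesic} if,
after an increasing change of parameter, the distance between its values at
any $u$ and $v$ lies between $|u-v|/K-K$ and $K|u-v|+K$.

\subsection{Geodesic laminations}
A compact geodesic lamination consists of finitely many minimal
sublaminations and finitely many isolated leaves whose ends spiral onto them
\cite[\S4.2]{CEG}. The set $Z$ below stands in for the projection of the
lamination to $R$. We put $d_R(\cdot,Z)=\infty$ if $Z$ is empty.

\begin{lemma}\label{Lem:Leaf}
Let $\lambda$ be a compact geodesic lamination that intersects $R$. There
is a component $\lambda_R$ of the intersection of a leaf with the interior
of $R$ such that the set $Z$ of curves in $R$ that do not cross $\lambda_R$
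has diameter at most $2$, and the following hold in every metric.
\begin{enumerate}
\item[(a)] If a curve $\beta$ in $R$ crosses $\lambda_R$ at most $n$ times,
  then $d_R(\beta,Z)$ is bounded in terms of $n$.
\item[(b)] If an arc $\sigma$ with $d_R(\sigma,Z)>2$ has a lift joining the
  sides $\delta_1,\delta_2$ of $\tR$, then some leaf of the preimage
  $\tlambda$ is disjoint from $\delta_1$ and $\delta_2$ and separates them.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the interior of $R$ contains a minimal sublamination $\nu$ that is
not a closed leaf. Let $\lambda_R$ be a leaf of $\nu$. Any one curve in the
subsurface filled by $\nu$ is disjoint from all curves in $Z$, which bounds
the diameter. A curve outside $Z$ crosses $\lambda_R$ infinitely often,
which gives (a). An arc that misses $\nu$ is adjacent to $Z$ by surgery. So
in (b) the common perpendicular of $\delta_1$ and $\delta_2$ crosses a lift
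of a leaf of $\nu$, and this lift lies in the interior of $\tR$.

Otherwise, let $\lambda_R$ be a closed leaf in the interior of $R$ if there
is one, and any component if not. In the latter case each end of
$\lambda_R$ reaches $\partial R$ or spirals onto it. Either way $\lambda_R$
represents a vertex of $\calC(R)$, and $Z$ is non-empty and within distance
$1$ of it. This gives the diameter bound and (a). In (b), $\sigma$ crosses
this vertex essentially, so a leaf containing a lift of $\lambda_R$
separates $\delta_1$ from $\delta_2$.
\end{proof}

\subsection{Thurston metric}
The Thurston distance from $X$ to $Y$ is the logarithm of the least
Lipschitz constant of a homeomorphism $X\to Y$ compatible with the markings.
Geodesics are parametrized by arc length. All we need about them is the
following.

\begin{theorem}[Thurston {\cite[Theorems 8.2 and 8.5]{Thurston}}]
\label{Thm:Thurston}
The maximally stretched lamination $\lambda_\g$ of a geodesic
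$\g\colon[a,b]\to\T(S)$ is compact and non-empty. For $a\le s\le t\le b$
there is an $e^{t-s}$--Lipschitz map $X_s\to X_t$, compatible with the
markings, that takes each leaf of $\lambda_\g$ to the corresponding leaf and
multiplies arc length along it by $e^{t-s}$.
\end{theorem}

Applying (F1) on $X_t$ to a short pants curve of $X_s$ gives a universal
$C$ such that
\begin{equation}\label{Eqn:Lip}
d_R(X_s,X_t)\le C\qquad\text{whenever } |t-s|\le1 .
\end{equation}
From now on $\lambda=\lambda_\g$, and a \emph{leaf} in a universal cover is
a leaf of $\tlambda$.

\section{Tools from hyperbolic geometry}

\subsection{Geodesics in the plane}
Let $m$ be a geodesic in $\HH$, let $\omega$ be a unit speed geodesic, and
put $y(u)=\sinh d(\omega(u),m)$. When distance is given a sign, $y$ is a
linear combination of $e^u$ and $e^{-u}$. Hence
\begin{align}
y(u)&\le\max\{y(-T),y(T)\}\,\frac{\cosh u}{\cosh T}
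  &&\text{for } |u|\le T,\label{Eqn:Convex}\\
y(u)&\le y(0)\,e^{|u|}
  &&\text{if $\omega$ is disjoint from $m$.}\label{Eqn:Disjoint}
\end{align}
A half-plane within distance $1/2$ of a point subtends an angle greater than
$2\pi/3$ there, because $\cosh(1/2)<2/\sqrt3$. Therefore
\begin{equation}\label{Eqn:Three}
\text{no ball of radius $1/2$ meets three disjoint half-planes.}
\end{equation}

Two oriented geodesics are \emph{coherent} if the closed half-plane to the
left of one contains that of the other. This depends only on their
endpoints. Two geodesics that do not cross each other, and that cross a
third in the same direction, are coherent.

\begin{lemma}\label{Lem:Axis}
Let $\phi\ne1$ be a deck transformation and $m$ an oriented geodesic such
that $m$ and $\phi m$ are coherent.
\begin{enumerate}
\item[(a)] Each of the two closed arcs at infinity bounded by the endpoints
  of $m$ contains a fixed point of $\phi$. If $m$ is a lift of a curve and
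  $\phi m\ne m$, then $\phi$ is hyperbolic and its axis crosses $m$.
\item[(b)] If $\phi$ is hyperbolic with axis $A$ and translation length
  $\ell$, then for all $z\in m$,
  \[ \sinh d(z,\phi m)\ge(1-e^{-\ell})\sinh d(z,A). \]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each arc is mapped into itself by $\phi$ or $\phi^{-1}$, so it contains
a fixed point. Distinct lifts of a curve share no endpoint, so in that case
the fixed points are interior to the arcs.

(b) Assume $m\ne A$. In the upper half-plane, arrange that $\phi(z)=kz$ with
$k=e^{\pm\ell}$ and that $\infty$ is not an endpoint of $m$. By (a) the
endpoints of $m$ are $-u\le0\le v$. A point $z=x+iy$ of $m$ satisfies
$|z|^2=(v-u)x+uv$ and $-u\le x\le v$, so $|z|^2+uv\ge(u+v)|x|$. Thus
\begin{align*}
\sinh d(z,\phi m)
 &=\frac{\big||z|^2-k(v-u)x-k^2uv\big|}{k(u+v)y}\\
 &=\frac{|k-1|\,(|z|^2+kuv)}{k(u+v)y}
 \ \ge\ (1-e^{-\ell})\frac{|x|}{y},
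\end{align*}
and $|x|/y=\sinh d(z,A)$.
\end{proof}

The \emph{neck} of two distinct sides $\delta_1,\delta_2$ of $\tR$ is the
set of points between them that are within $1/5$ of both.

\begin{lemma}\label{Lem:Neck}
Let $p$ and $q$ lie in the neck of $\delta_1,\delta_2$. Then $p\in\tR$, and
no other side is within $1/2$ of $p$. If $\phi\ne1$ is a deck
transformation with $d(p,\phi q)\le1/5$, then $\phi\tR\ne\tR$. In
particular, if $d(\delta_1,\delta_2)\le1/5$, their common perpendicular
projects to a simple essential arc of $R$.
\end{lemma}

\begin{proof}
The first claim is \eqref{Eqn:Three}, applied to the half-planes
complementary to $\tR$. If $\phi\tR=\tR$, then $\phi\delta_1$ and
$\phi\delta_2$ are sides within $2/5$ of $p$. So $\phi$ permutes $\delta_1$
and $\delta_2$ and fixes the midpoint of their common perpendicular, which
is impossible. The last claim follows because the perpendicular lies in the
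neck.
\end{proof}

\subsection{Closing up a leaf}
For a point $p$ on an oriented leaf, $p+u$ denotes the point of the leaf at
signed distance $u$ from $p$.

\begin{definition}[Return]
A \emph{return} of an oriented leaf $l\subset\tX$ is a triple $(\phi,p,q)$,
where $\phi\ne1$ is a deck transformation, $p,q\in l$ are possibly equal,
and
\[ d\big(p+u,\ \phi(q+u)\big)\le1/10\qquad\text{for all } |u|\le6 . \]
\end{definition}

In this case $(\phi^{-1},q,p)$ is also a return. Moreover $l$ and $\phi l$
are coherent, since they cross the perpendicular to $l$ at $p$ in the same
direction.

\begin{lemma}\label{Lem:Eta}
There is a universal $\eta\in(0,1)$ such that, if $p,q\in l$, $\phi\ne1$ and
$d(p,\phi q)\le\eta$, then $(\phi,p,q)$ is a return provided that either $l$
and $\phi l$ are coherent or $p=q$.
\end{lemma}

\begin{proof}
Fix $l$ and $p$ in $\HH$, and take a sequence of such configurations with
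$d(p,\phi q)\to0$. In the first case, any limit of $\phi l$ passes through
$p$ and is coherent with $l$, so it is $l$ with the same orientation. In the
second case, any limit of $\phi$ fixes $p$ and has trace at least $2$ in
absolute value, so it is the identity. Either way the triples are eventually
returns.
\end{proof}

\begin{lemma}\label{Lem:Simple}
Let $\omega\subset l$ be a segment that embeds in $X$. Suppose its image
meets an embedded geodesic arc $\tau$ of length at most $\eta$ transversely
in at least $M=|\chi(S)|+4$ points. Then for some two crossings of the same
sign, the subarcs of $\omega$ and $\tau$ joining them form a simple loop.
This loop lifts to $[q,p]\cup[p,\phi q]$, where $p\neq q$ lie in $\omega$
and $(\phi,p,q)$ is a return.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_M$ be consecutive crossings along $\omega$. If some $y_i$
and $y_{i+1}$ have the same sign, use them. If the signs alternate and some
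$y_{i+1}$ is not between $y_i$ and $y_{i+2}$ on $\tau$, use $y_i$ and
$y_{i+2}$.

Otherwise $\omega$ zigzags monotonically along $\tau$ from $y_1$ to $y_M$. A
regular neighborhood of these two subarcs is then a sphere with $M$ holes.
Of its boundary circles, $M-1$ are homotopic to geodesic bigons and so bound
no disk. Hence $\chi(S)\le(2-M)+1$, contrary to the choice of $M$.

Finally, $\phi\ne1$ since $\HH$ has no geodesic bigons. The leaves $l$ and
$\phi l$ cross a lift of $\tau$ in the same direction, so
Lemma~\ref{Lem:Eta} applies.
\end{proof}

\begin{proposition}[Closing lemma]\label{Prop:Closing}
There is a universal $W$ such that every leaf segment $\omega\subset\tX$ of
length $W$ contains $[p-6,p+6]$ and $[q-6,q+6]$ for some return $(\phi,p,q)$
in which $\phi$ is represented by a simple loop.
\end{proposition}

\begin{proof}
Choose $W$ with $\eta(W-14)/2>2\pi|\chi(S)|M$. Let $\omega_1$ and $\omega_0$
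be obtained from $\omega$ by removing length $6$ and $7$, respectively, from
each end. If $\omega_1$ does not embed in $X$, it covers a closed leaf. Let
$\phi$ represent that leaf, and take $p=\phi q$ with $p,q\in\omega_1$. If the
injectivity radius at some $p\in\omega_1$ is at most $\eta/2$, let $\phi$
represent a shortest non-trivial loop at $p$. This loop is simple, and
$(\phi,p,p)$ is a return by Lemma~\ref{Lem:Eta}.

Assume neither happens. The $\eta/4$--neighborhood of $\omega_0$ in $\tX$ has
more than $M$ times the area of $X$. So some ball of radius $\eta/4$ meets
$M$ translates of $\omega_0$. These lie on distinct leaves, because
$\omega_1$ embeds. By \eqref{Eqn:Three}, one of any three of these leaves
separates the other two, so the leaves are linearly ordered. Join the two
outermost translates of $\omega_0$ by a segment $\tau$ in the ball. It meets
all $M$ of the corresponding translates of $\omega_1$. It has length at most
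$\eta/2$, so it embeds in $X$ by the assumption on the injectivity radius.
Now apply Lemma~\ref{Lem:Simple} to $\omega_1$ and $\tau$.
\end{proof}

\section{Horizontal curves on a later surface}\label{Sec:Horizontal}

Let $s\le t$ be times in $[a,b]$, and write
\[ X=X_s,\qquad Y=X_t,\qquad L=e^{t-s}\ge1 . \]
Let $f\colon\tX\to\tY$ be the equivariant lift of the map in
Theorem~\ref{Thm:Thurston}. Returns are always taken on $X$.

\subsection{Returns persist}

\begin{lemma}\label{Lem:Persist}
Let $(\phi,p,q)$ be a return of $l$, and let $\mu=f([p-1,p+1])$, a leaf
segment of length $2L$. Let $m\subset\tY$ be a geodesic that either passes
within $2L$ of both points $f(p\pm6)$, or equals $\phi l$, or lies between
$l$ and $\phi l$. Then every point of $\mu$ is within $1/10$ of $m$.
\end{lemma}

\begin{proof}
In the first case, \eqref{Eqn:Convex} shows that for $z\in\mu$,
\[ \sinh d(z,m)\le\frac{\sinh 2L\,\cosh L}{\cosh 6L}\le e^{-3L}<\frac1{10}.\]
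This covers $m=\phi l$, which contains the points $\phi f(q\pm6)$ within
$L/10$ of $f(p\pm6)$. In the last case $m$ meets every segment from $\mu$ to
$\phi l$.
\end{proof}

\subsection{Passing to a neighboring curve}

\begin{definition}[Horizontal]
A curve $\alpha$ is \emph{$T$--horizontal on $Y$} if some leaf segment of
length $T$ in $\tY$ lies in the closed $1$--neighborhood of a lift of
$\alpha$.
\end{definition}

\begin{proposition}\label{Prop:Step}
There is a universal $K_1$ with the following property. Let $\alpha$ be a
curve in $R$ that is $WL$--horizontal on $Y$ and has $d_R(X,\alpha)\ge K_1$.
Then $\ell_Y(\alpha)\ge L$, and every curve $\alpha'$ in $R$ with
$\I(\alpha,\alpha')\le4$ is $L$--horizontal on $Y$.
\end{proposition}

\begin{proof}
There is a segment $\omega$ of length $W$ in a leaf $l\subset\tX$ such that
$f(\omega)$ is within $1$ of a lift $\talpha\subset\tY$. Let $(\phi,p,q)$ be
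the return given by Proposition~\ref{Prop:Closing}, and let $\gamma$ be the
simple loop representing $\phi$. Note that $\phi$ moves the point $p-1$ by at
most $W$, so $\ell_X(\gamma)\le W$. If $\phi\talpha=\talpha$, then
$\ell_X(\alpha)\le W$, which (F1) excludes for large $K_1$. So $\talpha$ and
$\phi\talpha$ are disjoint.

Orient $\talpha$ so that the nearest point projection from $f(\omega)$
preserves order. Since $1+L/10\le2L$, each of $\talpha$ and $\phi\talpha$
passes first within $2L$ of $f(p-6)$ and then within $2L$ of $f(p+6)$. This
has two consequences.

First, both lines cross the perpendicular to $l$ at $f(p)$ in the same
direction, so they are coherent. By Lemma~\ref{Lem:Axis}(a), $\gamma$ crosses
$\alpha$ essentially. Thus $\gamma$ is a curve that intersects $R$.

Second, by Lemma~\ref{Lem:Persist} there are points $u_\pm\in\talpha$ and
$v_\pm\in\phi\talpha$ within $1/10$ of the endpoints $z_\pm=f(p\pm1)$ of
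$\mu$. So the projection of $\phi\talpha$ to $\talpha$ has length at least
$2L-3/5>L$. If $\ell_Y(\alpha)<L$, then $\phi\talpha$ would cross its own
image under translation by $\ell_Y(\alpha)$ along $\talpha$. As $\alpha$ is
simple, $\ell_Y(\alpha)\ge L$.

We may assume $\alpha'\ne\alpha$. A segment of length $nL$ in a lift of
$\alpha$ now meets at most $4(n+1)$ lifts of $\alpha'$. The three segments
\[ [\phi^{-1}v_-,u_-],\qquad[u_-,u_+],\qquad[v_-,v_+] \]
lie in lifts of $\alpha$ and have lengths at most $(W+1)L$, $3L$ and $3L$. So
together they meet at most $4W+40$ lifts of $\alpha'$. On the other hand, the
path $[\phi^{-1}v_-,u_-]\cup[u_-,v_-]$ projects to a loop homotopic to
$\gamma$, so it meets at least $\I(\gamma,\alpha')$ lifts of $\alpha'$. Since
$d_R(X,\alpha')\ge K_1-O(1)$, (F1) gives $\I(\gamma,\alpha')>4W+40$ for large
$K_1$.

Hence some lift of $\alpha'$ crosses $[u_-,v_-]$ and misses both $[u_-,u_+]$
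and $[v_-,v_+]$. It must then cross $[u_+,v_+]$. So it passes within $1/10$
of $z_-$ and $z_+$, and by \eqref{Eqn:Convex} within $1/10$ of every point of
$\mu$.
\end{proof}

\section{Active intervals}

Until Section~\ref{Sec:Filling} we assume that $R$ intersects $\lambda$, and
we fix $\lambda_R$ and $Z$ as in Lemma~\ref{Lem:Leaf}. In the next two
propositions $X$, $Y$, $L$ and $f$ are as in Section~\ref{Sec:Horizontal}.

\begin{proposition}\label{Prop:Trichotomy}
There are universal $\rho$ and $K_2$ such that at least one of the following
holds:
\[ \ell_X(\partial R)\le\rho,\qquad d_R(X,Z)<K_2,\qquad d_R(X,Y)<K_2 . \]
\end{proposition}

\begin{proof}
Define $\kappa$ by $e^W\sinh\kappa=1/5$, and put
$\rho=4\pi|\chi(S)|/\kappa$. Suppose that $\ell_X(\partial R)>\rho$ and
$d_R(X,Z)\ge K_2$. A collar of width $\kappa/2$ along $\partial R$ has too
much area to embed in $R$, so two sides $\delta_1,\delta_2$ of $\tR$ are
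within $\kappa$ of each other. By Lemma~\ref{Lem:Neck} they determine an arc
$\sigma$ of $R$, and $d_R(X,\sigma)=O(1)$ by (F1). We show that
$d(\delta_1,\delta_2)\le1/5$ in $\tY$. Then $d_R(Y,\sigma)=O(1)$ as well,
which proves the proposition for large $K_2$.

For large $K_2$, Lemma~\ref{Lem:Leaf}(b) gives a leaf $l$ that misses
$\delta_1$ and $\delta_2$ and separates them. Let $o\in\tX$ be the point
where $l$ meets their common perpendicular. By \eqref{Eqn:Disjoint}, both
$[o-W,o]$ and $[o,o+W]$ lie in the neck. Let $\omega$ be either of these
segments, and let $(\phi,p,q)$ be a return in $\omega$ given by
Proposition~\ref{Prop:Closing}.

By Lemma~\ref{Lem:Neck} we have $\phi\tR\ne\tR$, and the segment $[p,\phi q]$
leaves $\tR$ through some $\delta_i$ and then enters $\phi\tR$ through some
$\phi\delta_j$, where $i,j\in\{1,2\}$. These two lines are equal or disjoint,
$l$ misses $\delta_i$, and $\phi l$ misses $\phi\delta_j$. Hence both
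$\delta_i$ and $\phi\delta_j$ separate $l$ from $\phi l$. Say $\phi l$ is to
the left of $l$. By coherence, $l$ is to the right of $\phi l$. So $\delta_i$
is to the left of $l$ and $\delta_j$ is to its right, and therefore $i\ne j$.

Now $\delta_i$ is between $l$ and $\phi l$, and $\delta_j$ is between $l$ and
$\phi^{-1}l$. Lemma~\ref{Lem:Persist}, applied to $(\phi,p,q)$ and
$(\phi^{-1},q,p)$, shows that $f(p)$ is within $1/10$ of $\delta_i$ and $f(q)$
is within $1/10$ of $\delta_j$. Thus, in $\tY$, each of $\delta_1,\delta_2$
comes within $1/10$ of both $f([o-W,o])$ and $f([o,o+W])$. By
\eqref{Eqn:Convex}, each comes within $1/10$ of $f(o)$.
\end{proof}

By (F2) there is a universal $\rho'$ such that $R$ contains a curve of length
at most $\rho'$ whenever $\partial R$ has length at most $\rho$.

\begin{proposition}\label{Prop:Start}
There is a universal $K_3$ with the following property. If $d_R(X,Z)\ge K_3$
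and $d_R(X,Y)\ge K_3$, then some curve $\alpha$ in $R$ with
$d_R(X,\alpha)=O(1)$ is $L$--horizontal on $Y$. Moreover, every curve in $Z$
is $L$--horizontal on $Y$.
\end{proposition}

\begin{proof}
Take $K_3\ge K_2$. By Proposition~\ref{Prop:Trichotomy}, $R$ contains a curve
$\beta$ with $\ell_X(\beta)\le\rho'$. Cut $\beta$ into a universal number $n$
of embedded arcs of length at most $\eta$. For large $K_3$,
Lemma~\ref{Lem:Leaf}(a) gives an embedded segment of $\lambda_R$ that crosses
$\beta$ exactly $nM$ times. Lift it to a segment in $\tR$, lying on a leaf
$l$. One of the $n$ arcs is crossed at least $M$ times, so
Lemma~\ref{Lem:Simple} gives a return $(\phi,p,q)$ of $l$ and a simple loop
$\alpha\subset\lambda_R\cup\beta$ with $\I(\alpha,\beta)\le nM$.

Let $\tbeta$ be the lift of $\beta$ through $q$. Then $\phi\tbeta$ is the lift
through $p$, and these two distinct lines cross $l$ in the same direction. By
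Lemma~\ref{Lem:Axis}(a), $\alpha$ crosses $\beta$ essentially. So $\alpha$ is
a curve in $R$, and $d_R(X,\alpha)=O(1)$ by (F1).

For large $K_3$, the curve $\alpha$ is far from $\Upsilon_R(Y)$, so
$\ell_Y(\alpha)\ge1$ by (F1). By Lemma~\ref{Lem:Persist}, each point $z$ of
$\mu=f([p-1,p+1])$ is within $1/10$ of $\phi l$. If $\talpha$ is the axis of
$\phi$ in $\tY$, Lemma~\ref{Lem:Axis}(b) gives
\[ \sinh d(z,\talpha)\le\frac{\sinh(1/10)}{1-e^{-1}}<1 . \]
Thus $\alpha$ is $L$--horizontal on $Y$.

Finally, let $\zeta\in Z$. If $\zeta=\lambda_R$ there is nothing to prove, so
assume $\zeta$ is disjoint from $\lambda_R$. For large $K_3$ it crosses
$\alpha$, so it has a lift in the interior of $\tR$ that crosses $[p,\phi q]$.
This lift misses $l$ and $\phi l$, because these leaves meet the interior of
$\tR=\phi\tR$ in lifts of $\lambda_R$. So it lies between them, and
Lemma~\ref{Lem:Persist} applies.
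\end{proof}

\subsection{No backtracking}
Let $K_0=\max\{K_1,K_2,K_3\}$. By \eqref{Eqn:Lip} we can fix a universal
$D>4K_0+4+C$ so large that, for $s<t$,
\begin{equation}\label{Eqn:Gap}
d_R(X_s,X_t)\ge D\quad\Longrightarrow\quad e^{t-s}>\max\{W,\rho'\}.
\end{equation}
Put $t_0=a$. Let $t_{i+1}$ be the first of the times $t_i+1,t_i+2,\dots$ in
$[a,b]$ with $d_R(X_{t_i},X_{t_{i+1}})\ge D$, and stop at $t_N$ when there is
none. Write $x_i=\Upsilon_R(X_{t_i})$. We call $[t_i,t_{i+1}]$ and $[t_N,b]$
the \emph{pieces} of $[a,b]$. By \eqref{Eqn:Lip}, the shadow of each piece has
bounded diameter.

\begin{proposition}\label{Prop:Progress}
For $0\le i\le j\le N$,
\[ j-i\le2\min\big\{d_R(x_i,x_j),\ d_R(Z,x_j)\big\}+O(1). \]
\end{proposition}

\begin{proof}
Assume $j-i\ge4$. We first choose the surface $Y$. As $Z$ has diameter at most
$2$, there is $k\in\{j-2,j-1\}$ with $d_R(x_k,Z)\ge K_0$. Put $Y=X_{t_k}$ and
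$L_n=e^{t_k-t_n}$. Proposition~\ref{Prop:Trichotomy}, applied to the times
$t_k<t_{k+1}$, gives $\ell_Y(\partial R)\le\rho$. So $R$ contains a curve
$\beta$ with $\ell_Y(\beta)\le\rho'$, and $d_R(\beta,x_j)=O(1)$ by (F1). In
the rest of the proof, horizontal means horizontal on $Y$.

The shadow of $[t_i,t_{i+1}]$ joins two points at distance at least $D$ by
steps of size at most $C$. So it is not covered by the $K_0$--neighborhoods of
$Z$ and $x_k$, each of which has diameter at most $2K_0+2$. Apply
Proposition~\ref{Prop:Start} at a time in $[t_i,t_{i+1}]$ whose shadow is
outside both. It shows that some curve at bounded distance from $x_i$, and
every curve in $Z$, is $L_{i+1}$--horizontal. Let $\alpha_0$ be any of these
curves, and let $m=d_R(\alpha_0,\beta)$. It suffices to prove $k-i\le2m+3$.

Suppose instead that $i+2m+3<k$, and take $\alpha_0,\dots,\alpha_m=\beta$ as
in (F3). We show by induction that $\alpha_r$ is $L_{i+2r+1}$--horizontal.
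Assume this for some $r\le m$. Since $D>2K_0$, there is
$n\in\{i+2r+2,\,i+2r+3\}$ with $d_R(x_n,\alpha_r)\ge K_0$. We have $n<k$, and
$L_{i+2r+1}\ge WL_n$ by \eqref{Eqn:Gap}. So Proposition~\ref{Prop:Step}
applies to $\alpha_r$ with $X=X_{t_n}$. If $r<m$, it shows that $\alpha_{r+1}$
is $L_n$--horizontal, which completes the inductive step because
$L_n\ge L_{i+2r+3}$. For $r=m$ it shows that $\ell_Y(\beta)\ge L_n$. But
$L_n>\rho'$ by \eqref{Eqn:Gap}, a contradiction.
\end{proof}

\subsection{The active interval}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Reparametrize $[a,b]$ so that each non-degenerate piece takes unit time. The
pieces have bounded shadows, and $d_R(x_i,x_j)\ge|j-i|/2-O(1)$ by
Proposition~\ref{Prop:Progress}. So $\Upsilon_R\circ\g$ becomes a
quasi-geodesic with universal constants, on $[a,b]$ and on every subinterval.
This proves (3).

For $t\in[t_j,t_{j+1}]$, Proposition~\ref{Prop:Progress} also gives
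\[ d_R(X_t,Z)\ge\frac j2-O(1)\qquad\text{and}\qquad
   d_R(X_t,X_{t_N})\ge\frac{N-j}2-O(1). \]
Hence there is a universal integer $n_0\ge1$ such that both distances are at
least $K_0$ when $n_0\le j<N-n_0$. Define
\[ J_R=[t_{n_0},t_{N-n_0}]\ \text{ if } N>2n_0,\qquad
   J_R=\emptyset\ \text{ otherwise.} \]
For $t\in J_R$, Proposition~\ref{Prop:Trichotomy} applied to the times
$t\le t_N$ gives (1). Each component of $[a,b]\smallsetminus J_R$ is covered
by at most $2n_0+1$ consecutive pieces, which gives (2).
\end{proof}

\subsection{Nearly filling laminations}\label{Sec:Filling}

\begin{proof}[Proof of Theorem~\ref{Thm:Filling}]
By Theorem~\ref{Thm:Main} we may assume that $\lambda$ misses the interior of
$R$. We show that the shadow is then bounded. Proposition~\ref{Prop:Closing}
gives a return $(\phi,p,q)$ of a leaf $l$ on $X_a$. As $\lambda$ is compact,
$l$ does not end at a parabolic fixed point, so $\phi$ is hyperbolic by
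Lemma~\ref{Lem:Axis}(a). Thus $\phi$ represents a curve of $X_a$--length at
most $W$. The curves of $\partial R$ do not cross $\lambda$, so for large $B$
they cross this curve, by (F1). Hence the path $[q,p]\cup[p,\phi q]$ enters the
interior of a translate of $\tR$. Since $[q,p]$ and $\phi q$ lie on leaves, the
segment $[p,\phi q]$ enters and leaves this translate through two sides
$\delta_1,\delta_2$. These cross no leaf, so they lie between $l$ and $\phi l$.
By Lemma~\ref{Lem:Persist}, they are within $1/5$ of each other at every time
$t\in[a,b]$. By Lemma~\ref{Lem:Neck} and (F1), the arc they determine is at
bounded distance from every $\Upsilon_R(X_t)$.
\end{proof}

\end{document}
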